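\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\V}[1]{\mathcal V^{(#1)}}
\newcommand{\A}[1]{\mathcal A^{(#1)}}
\newcommand{\LL}[1]{\mathcal L_{#1}^{(p)}}
\newcommand{\I}{\mathcal I}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\lksl}{L_k(\sltwo)}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{The vertex algebra $\V{p}$ from its free fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebra $\V{p}$ is an extension of the simple affine vertex algebra $\lksl$ at level $k=-2+1/p$. Adamovi\'c, Creutzig, Genra and Yang proved that $SL(2,\C)$ acts on it by automorphisms and determined its decomposition under $SL(2,\C)$ and $\lksl$. The known arguments for general $p$ pass through the doublet or triplet algebra and depend on the structure theory of Virasoro Fock modules.

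We give a direct proof for all $p\geq 1$. It uses only the free field formulas, the Sugawara construction and the finite-dimensional representations of $\sltwo$. The main tool is the leading coefficient of a single vertex operator.
\end{abstract}

\maketitle

\section{Introduction}

The triplet and doublet algebras \cite{AdM-triplet,AdM-doublet} are kernels of a screening operator in a lattice algebra, and they have an $\sltwo$-symmetry of which only a Borel subalgebra is visible in the free fields. Their affine counterpart is the algebra $\V{p}$ of Adamovi\'c \cite{A}. Its structure theorem is the first main result of \cite{ACGY}, and the applications in that paper to tensor categories, $\mathcal W$-algebras and Argyres--Douglas theories build on it. Here we prove this structure theorem without reference to the Virasoro algebras.

\subsection{The $\V{p}$-algebra}

Fix $p\in\Z_{\geq1}$ and put $k=-2+\frac1p$. Let $W=M\otimes F_{\frac p2}$, where $M$ is the $\beta\gamma$-system and $F_{\frac p2}$ is the abelian intertwining algebra of the rank one lattice with a generator of norm $\frac p2$. Then $W$ is a direct sum of Wakimoto modules of level $k$. For $p\geq2$ one defines
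\[
\V{p}=\Ker_W\widetilde Q,
\]
with $\widetilde Q$ the screening operator in \eqref{eq:scr}. The algebra $\V{1}$ has a separate definition, recalled in Section \ref{sec:p1}. Write $\rho_n$ for the simple $\sltwo$-module of dimension $n+1$, and $\LL{n}$ for the simple highest-weight $\widehat{\sltwo}$-module of level $k$ with top space $\rho_n$. The following is \cite[Theorem 1]{ACGY}.

\begin{theorem}\label{thm:main}\textup{(Theorem \ref{thm:dec}, Corollary \ref{cor:der}, Propositions \ref{prop:ker} and \ref{prop:p1})}\newline
For every $p\geq 1$ there is an action of $\sltwo$ on $\V{p}$ by derivations, and it integrates to a faithful action of $SL(2,\C)$ by automorphisms. It commutes with $\lksl$, and as a module for the two actions
\[
\V{p}\cong\bigoplus_{n=0}^\infty\rho_n\otimes\LL{n}.
\]
\end{theorem}

\subsection{The doublet algebra and earlier proofs}

The proof in \cite{ACGY} has three substantial inputs:
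\begin{enumerate}
\item the Virasoro decomposition of the doublet $\A{p}$ \cite{AdM-triplet,AdM-doublet}, which rests on the Feigin--Fuchs description of Fock modules \cite{FF};
\item the hidden derivation of the triplet \cite{ALM}, extended to $\A{p}$;
\item the realization of $\LL{n}$ by inverse Hamiltonian reduction \cite{A-2019}.
\end{enumerate}
Other approaches to (2) use generators and relations \cite{Lin} or deformed screening operators \cite{N}, and still need the Virasoro structure theory. In the geometric construction of Feigin and Tipunin \cite{FT,S,LS} the group action is built in. Creutzig, Nakatsuka and Sugimoto \cite{CNS} identify the even part of $\V{p}$ with such a construction, using Felder complexes and inverse reduction.

The proof below uses none of these results. It also needs no determinant or character formula, and no information on submodules of Verma, Weyl or Wakimoto modules.

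\subsection{Leading coefficients}

We study the subalgebra $\I\subset W$ of vectors that are integrable for the horizontal $\sltwo$. Taking the leading coefficient of $Y(e^{p\delta/2},z)v$, where $p\delta/2$ generates the lattice, moves a nonzero vector $v$ to the next Wakimoto module without increasing its depth. We draw three conclusions from this observation.
\begin{enumerate}
\item Each $\rho_n$ occurs at most once among the primary vectors of a Wakimoto module in $W$.
\item The invariant bilinear form of $\I$ is nondegenerate on the primary vectors. This forces complete reducibility.
\item Every vector in the kernel of $\widetilde Q$ is integrable.
\end{enumerate}

To our knowledge this use of the depth is new. The other ideas are borrowed. The analysis of the lowest term of a spin $\frac12$ field is the classical fusion argument, as in \cite{TK2}. Producing singular vectors by powers of a screening operator, and testing them by a constant term, is familiar from \cite{TK1,AdM-triplet}. The bilinear form is a version of that of \cite{FHL,Li}, and self-duality is also used to prove simplicity in \cite{LS}. The equality $\V{2}=\I$ was obtained from Zhu's algebra in \cite{A}, and \cite{ACGY} has a similar characterization for all $p$. Our formula for the third generator of $\sltwo$ is the one given for the triplet in \cite{AdM-triplet}. It is a derivation because Borel-equivariant maps of finite-dimensional $\sltwo$-modules are equivariant, which is the principle behind \cite{FT,S}.

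\subsection{Organization of this work}

Section \ref{sec:setup} collects the free field formulas. In Section \ref{sec:int} we prove the assertions of Theorem \ref{thm:main} for $\I$. We then show $\V{p}=\I$, for $p\geq2$ in Section \ref{sec:ker} and for $p=1$ in Section \ref{sec:p1}.

\section{The relevant free field algebras}\label{sec:setup}

We follow the notation of \cite{A,ACGY}. Let $\alpha,\beta,\delta$ be orthogonal vectors of norms $1,-1,\frac2p$, and put $c=\alpha+\beta$ and $\gamma=c-p\delta$. For $\lambda$ in their span let $\pi_\lambda$ be the rank three Fock module generated by $e^\lambda$. The operators
\[
X_\lambda(z)=e^\lambda z^{\lambda(0)}
\exp\Big(\sum_{m>0}\frac{\lambda(-m)}{m}z^m\Big)
\exp\Big(-\sum_{m>0}\frac{\lambda(m)}{m}z^{-m}\Big)
\]
satisfy
\begin{equation}\label{eq:XX}
X_\lambda(z)X_{\lambda'}(w)=(z-w)^{\langle\lambda,\lambda'\rangle}:\!X_\lambda(z)X_{\lambda'}(w)\!:.
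\end{equation}
The algebra $M$ is generated by $a=e^c$ and $a^*=-\alpha(-1)e^{-c}$. We write $a(z)=\sum a(m)z^{-m-1}$ and $a^*(z)=\sum a^*(m)z^{-m}$, so that $[a(m),a^*(l)]=\delta_{m+l,0}$. For $s\in\C$ and $m\geq0$ the definitions give
\begin{equation}\label{eq:esc}
a(m)e^{sc}=a^*(m+2)e^{sc}=0,\quad a(-1)e^{sc}=e^{(s+1)c},\quad a^*(1)e^{sc}=-s\,e^{(s-1)c}.
\end{equation}

With $\ket n=e^{np\delta/2}$ we have
\[
W=M\otimes F_{\frac p2}=\bigoplus_{n\in\Z}W_n,\qquad
W_n=\C[\,a(-m),a^*(1-m),\delta(-m)\mid m\geq1\,]\,\ket n .
\]
Vectors of $W_n$ are said to have \emph{charge} $n$. For odd $p$ the product $Y$ of $W$ involves a choice of signs. As usual \cite{DL}, they are chosen so that vectors of even charge satisfy the ordinary Jacobi identity with all vectors. For instance, one may multiply the free field vertex operator on $W_n\otimes W_m$ by $(-1)^{pn\lfloor m/2\rfloor}$.

We recall the Wakimoto realization; see \cite{F}, \cite[Section 4]{A} or \cite[Section 2.1]{CNS}. The fields
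\begin{equation}\label{eq:wak}
\begin{split}
e(z)&=a(z),\qquad h(z)=-2:\!a^*(z)a(z)\!:+\,\delta(z),\\
f(z)&=-:\!a^*(z)^2a(z)\!:+\,k\,\partial a^*(z)+a^*(z)\delta(z)
\end{split}
\end{equation}
define an action of $\hg=\widehat{\sltwo}$ of level $k$, with Sugawara vector
\[
\big(a(-1)a^*(-1)+\tfrac p4\delta(-1)^2-\tfrac p2\delta(-2)\big)\ket0 .
\]
This action commutes with the screening operators
\begin{equation}\label{eq:scr}
Q=\Res_zX_\gamma(z),\qquad \widetilde Q=\Res_zX_{-\gamma/p}(z).
\end{equation}
(The operator $\Res_zX_{t\gamma}(z)$ kills $e$ and $h$ and sends $f$ to $t(t-1)(t+\frac1p)\gamma(-1)e^{t\gamma-c}$.) As the zero mode of $e^\gamma\in W_{-2}$, the operator $Q$ is a derivation of $W$ and lowers the charge by $2$.

The \emph{depth} of a monomial in $W_n$ is minus the sum of its mode indices. Its \emph{weight} is its $h(0)$-eigenvalue, to which $\ket n$ contributes $n$, each factor $a$ contributes $2$ and each factor $a^*$ contributes $-2$. If $L(m)$ are the Sugawara operators, then
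\begin{equation}\label{eq:L0}
L(0)=\Delta_n+\text{depth}\quad\text{on }W_n,\qquad \Delta_n=\frac{p\,n(n+2)}4 .
\end{equation}
A vector is \emph{primary} if it is killed by $x(m)$ for all $x\in\{e,h,f\}$ and $m>0$. It is \emph{singular} if it is also killed by $e(0)$. The eigenvalues of $L(0)$ lie in $\frac14\Z_{\geq-p}$, so every nonzero $\hg$-submodule of $W$ contains a nonzero primary vector.

\begin{lemma}\label{lem:sing}
Let $v\in W_n$ be a nonzero singular vector of weight $\mu$. Then $\mu=n+2i$ with $i\in\Z_{\geq0}$, and $v$ has depth $\Delta_\mu-\Delta_n=p\,i(n+i+1)$.
\end{lemma}

\begin{proof}
For $m\geq0$ we have $e(m)=\partial/\partial a^*(-m)$, so $v$ does not involve $a^*$. This gives the weight. The Sugawara formula gives $L(0)v=\frac{\mu(\mu+2)}{4(k+2)}v=\Delta_\mu v$, and \eqref{eq:L0} gives the depth.
\end{proof}

Let $\g$ be the span of $e(0),h(0),f(0)$. The depth zero part of $W_n$ is $\C[a^*(0)]\ket n$, and
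\begin{equation}\label{eq:top}
f(0)\,a^*(0)^j\ket n=(n-j)\,a^*(0)^{j+1}\ket n .
\end{equation}
Hence for $n\geq0$ the vectors $a^*(0)^j\ket n$ with $0\leq j\leq n$ span a $\g$-module $T_n\cong\rho_n$ of primary vectors.

A vector is \emph{integrable} if it lies in a finite-dimensional $\g$-submodule. Let $\I\subset W$ be the space of integrable vectors. It is a subalgebra, because each coefficient of $Y$ is a $\g$-map $W\otimes W\to W$. It contains $e,h,f$, is stable under $Q$, and is graded by charge, depth and weight. Since $e(0)$ is locally nilpotent on $W$, a vector is integrable as soon as a power of $f(0)$ kills it.

\section{The integrable subalgebra}\label{sec:int}

\subsection{From $W_n$ to $W_{n+1}$}

Define $\Gamma(y)=\sum_{r\geq0}\Gamma_ry^r\colon W\to W[y]$ by the substitution
\[
\delta(-m)\mapsto\delta(-m)-y^m\quad(m\geq1),\qquad \ket n\mapsto\ket{n+1}.
\]
The operators $\Gamma_r$ commute with each other and $\Gamma_0$ is bijective. Each $\Gamma_r$ raises charge and weight by $1$ and lowers depth by $r$. For $N\geq0$ and $v\in W_n$, the definition of $X_{Np\delta/2}(z)$ reads
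\begin{equation}\label{eq:YN}
Y(\ket N,z)v=\pm z^{pNn/2}\exp\Big(\frac{pN}2\sum_{m>0}\frac{\delta(-m)}mz^m\Big)\Gamma(z^{-1})^Nv .
\end{equation}
For $0\neq v\in W_n$ put
\[
v^\sharp=\Gamma_rv,\qquad\text{where $r$ is maximal with }\Gamma_rv\neq0 .
\]
By \eqref{eq:YN}, the coefficient of the lowest power of $z$ in $Y(\ket1,z)v$ is $\pm v^\sharp$. If $v$ has depth $d$, then $v^\sharp$ is a nonzero vector of depth at most $d$.

Let $P$ be the $\g$-module of primary vectors in $\I$. Let $P(n,\mu)$ be the space of vectors in $P\cap W_n$ that have weight $-\mu$ and are killed by $f(0)$. It is zero for $\mu<0$, and for $\mu\geq0$ its dimension is the multiplicity of $\rho_\mu$ in $P\cap W_n$. By Lemma \ref{lem:sing} it vanishes unless $\mu-n\in2\Z_{\geq0}$, and its vectors have depth $\Delta_\mu-\Delta_n$.

\begin{lemma}\label{lem:key}
Let $\mu>n$ and $0\neq w\in P(n,\mu)$. Then $w^\sharp\in P(n+1,\mu-1)$, and $w^\sharp=\Gamma_rw$ with $r=\frac p2(\mu+n+2)$. In particular, $\Gamma_r$ embeds $P(n,\mu)$ into $P(n+1,\mu-1)$.
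\end{lemma}

\begin{proof}
Put $R=U(\g)w\cong\rho_\mu$. Let $z^t$ be the lowest power of $z$ occurring in any $Y(u,z)v$ with $u\in T_1$ and $v\in R$, and let $\phi\colon T_1\otimes R\to W_{n+1}$ be the coefficient of $z^t$. Since $u$ is primary,
\[
[x(m),Y(u,z)]=z^m\,Y(x(0)u,z)\qquad(x\in\{e,h,f\}).
\]
The case $m=0$ shows that $\phi$ is a $\g$-map. The cases $m>0$ and the minimality of $t$ show that its image consists of primary vectors. The image is a nonzero quotient of $\rho_1\otimes\rho_\mu$ and lies in a single $L(0)$-eigenspace. As $\Delta_{\mu+1}\neq\Delta_{\mu-1}$, it is either $\rho_{\mu+1}$ or, if $\mu\geq1$, possibly $\rho_{\mu-1}$.

By minimality of $t$, the depth of the image is at most that of $w^\sharp$, hence at most $\Delta_\mu-\Delta_n$. But a primary copy of $\rho_{\mu+1}$ in $W_{n+1}$ has depth
\[
\Delta_{\mu+1}-\Delta_{n+1}=\Delta_\mu-\Delta_n+\tfrac p2(\mu-n)>\Delta_\mu-\Delta_n .
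\]
So the image is $\rho_{\mu-1}$.

The vector $\ket1\otimes w$ is the product of a highest and a lowest weight vector, so it generates $T_1\otimes R$. Therefore $\phi(\ket1\otimes w)$ is nonzero and equals $\pm w^\sharp$. Its weight is $1-\mu$, so it lies in $P(n+1,\mu-1)$. The depth has dropped by $(\Delta_\mu-\Delta_n)-(\Delta_{\mu-1}-\Delta_{n+1})=\frac p2(\mu+n+2)$.
\end{proof}

\begin{proposition}\label{prop:prim}
For $0\leq j\leq N$ we have $Q^jT_N\cong\rho_N$, while $Q^{N+1}T_N=0$. Moreover
\[
P=\bigoplus_{N=0}^\infty\bigoplus_{j=0}^NQ^jT_N .
\]
\end{proposition}

\begin{proof}
The module $\rho_N$ can occur in $P\cap W_n$ only if $n=N-2j$ with $j\geq0$. Applying Lemma \ref{lem:key} $j$ times embeds $P(N-2j,N)$ into $P(N-j,N-j)$. The latter space is zero if $j>N$. Otherwise it lies in depth zero and is one-dimensional.

Since $Q^jT_N\subset P\cap W_{N-2j}$, it remains to see that $Q^N\ket N\neq0$. By \eqref{eq:XX} and $X_\gamma(z)=a(z)X_{-p\delta}(z)$, this vector equals
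\[
\Res_{z_1,\dots,z_N}\prod_{i<l}(z_i-z_l)^{2p}\prod_{i=1}^N z_i^{-pN}a(z_i)\exp\Big(-p\sum_{m>0}\frac{\delta(-m)}mz_i^m\Big)\ket{-N}.
\]
The coefficient of $a(-p)^N\ket{-N}$ is the constant term of $\prod_{i<l}\big((z_i-z_l)^2/(z_iz_l)\big)^p$. On the torus $|z_1|=\dots=|z_N|=1$ this function equals $(-1)^{pN(N-1)/2}\prod_{i<l}|z_i-z_l|^{2p}$, whose mean is not zero.
\end{proof}

\subsection{Complete reducibility}

Let $\epsilon\colon W\to\C$ be the coefficient of $\ket0$ in the monomial basis. For $u,v\in\I$ put
\[
B(u,v)=\epsilon\big(Y(u,z)v\big)\big|_{z=1},\qquad (u,v)=B\big(e^{L(1)}u,\,e^{-L(1)}v\big).
\]
These make sense because $\epsilon(Y(u,z)v)$ is a monomial in $z$ for homogeneous $u,v$, and $L(1)$ lowers the depth.

\begin{lemma}\label{lem:form}
For $u,v\in\I$, $x\in\{e,h,f\}$ and $m\in\Z$ we have
\begin{equation}\label{eq:inv}
(x(-m)u,v)=-(-1)^m(u,x(m)v),\qquad (Qu,v)=-(u,Qv).
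\end{equation}
Distinct $L(0)$-eigenspaces are orthogonal, and the form is nondegenerate on $P$.
\end{lemma}

\begin{proof}
We first note that $\epsilon(x(-i)\I)=0$ for $i\geq0$. For $i>0$ this follows from the depth. For $i=0$ it holds because, by \eqref{eq:top}, the only integrable vectors of charge and depth zero are the multiples of $\ket0$. The Jacobi identity gives
\begin{multline*}
\sum_{i\geq0}\binom mi z^{m-i}Y(x(i-m)u,z)\\
=\sum_{i\geq0}(-1)^i\binom{-m}i\Big(z^ix(-i)Y(u,z)-(-1)^mz^{-m-i}Y(u,z)x(m+i)\Big).
\end{multline*}
From $[L(1),x(m)]=-m\,x(m+1)$ we get $e^{tL(1)}x(m)e^{-tL(1)}=\sum_{i\geq0}t^i\binom{-m}ix(m+i)$. So applying the displayed identity to $v$, taking $\epsilon$ and setting $z=1$ yields
\[
B\big(e^{L(1)}x(-m)e^{-L(1)}u,\,v\big)=-(-1)^mB\big(u,\,e^{-L(1)}x(m)e^{L(1)}v\big).
\]
This is equivalent to the first formula in \eqref{eq:inv}. It implies that the Sugawara operator $L(0)$ is self-adjoint, so distinct eigenspaces are orthogonal. The derivation $Q$ commutes with $L(0)$ and $L(1)$, and $\epsilon\circ Q=0$ because $L(0)$ is positive on $W_2$. This gives the second formula.

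By the $L(0)$-grading and the charge, $Q^jT_N$ is orthogonal to all summands of $P$ other than $Q^{N-j}T_N$. By \eqref{eq:inv} its pairing with that summand is $\g$-invariant, and up to sign it is the pairing of $T_N$ with $Q^NT_N$. It therefore suffices to prove $(\ket N,w)\neq0$ for $0\neq w\in P(-N,N)$. We may assume $N\geq1$.

Apply Lemma \ref{lem:key} $N$ times, starting from $w$. At each step $\mu+n=0$, so $r=p$. Thus $\Gamma_rw=0$ for $r>p$, and $\Gamma_p^Nw$ is a nonzero vector of $P(0,0)=\C\ket0$. Since the $\Gamma_r$ commute, $\Gamma_{r_1}\cdots\Gamma_{r_N}w$ vanishes unless all $r_i\leq p$. Since $w$ has depth $pN$, the only remaining term of depth zero is $\Gamma_p^Nw$. Finally $L(1)$ kills primary vectors, so \eqref{eq:YN} gives
\[
(\ket N,w)=\pm\epsilon\big(\Gamma(1)^Nw\big)=\pm\epsilon\big(\Gamma_p^Nw\big)\neq0 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:dec}
Put $U_N=U(\hg)\ket N$. Then $Q^jU_N\cong\LL{N}$ for $0\leq j\leq N$, while $Q^{N+1}U_N=0$, and
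\[
\I=\bigoplus_{N=0}^\infty\bigoplus_{j=0}^NQ^jU_N .
\]
The $L(0)$-eigenspaces $\I[\Delta]$ are finite-dimensional.
\end{theorem}

\begin{proof}
Let $S=U(\hg)P$. By Proposition \ref{prop:prim}, $Q^{N+1}U_N=0$ and $S$ is the sum of the modules $Q^jU_N$ with $0\leq j\leq N$. Its eigenspaces $S[\Delta]$ are finite-dimensional because $\Delta_N\to\infty$. By Lemma \ref{lem:form}, $\{v\in\I\mid(S,v)=0\}$ is a $\hg$-submodule with no nonzero primary vector, so it is zero. Hence $\I[\Delta]$ embeds into $S[\Delta]^*$. Comparing dimensions gives $\I=S$.

A vector in $\sum_{x,\,m>0}x(-m)\I$ is orthogonal to $P$, so if it is primary it is zero. The primary vectors of $Q^jU_N$ are therefore exactly those of $Q^jT_N$. Every nonzero submodule of $Q^jU_N$ meets this simple $\g$-module, which generates $Q^jU_N$. So $Q^jU_N$ is simple, and is isomorphic to $\LL{N}$. The kernel of the sum map $\bigoplus Q^jU_N\to\I$ has no nonzero primary vector by Proposition \ref{prop:prim}, so the sum is direct.
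\end{proof}

In particular, the subalgebra $U_0$ generated by $e,h,f$ is $\lksl$.

\subsection{The $\sltwo$-action}

Using Theorem \ref{thm:dec}, define operators on $\I$ by
\[
\mathsf E=Q,\qquad \mathsf H=-\delta(0),\qquad
\mathsf F(Q^jv)=j(N-j+1)\,Q^{j-1}v\quad(v\in U_N,\ 0\leq j\leq N).
\]
Since $\mathsf H=2j-N$ on $Q^jU_N$, these are the standard formulas for $\rho_N$. They define an action of $\sltwo$ that commutes with $\hg$, and
\[
\I\cong\bigoplus_{N=0}^\infty\rho_N\otimes\LL{N}.
\]

\begin{corollary}\label{cor:der}
This action is by derivations, and it integrates to a faithful action of $SL(2,\C)$ by automorphisms of $\I$.
\end{corollary}

\begin{proof}
The restriction of a coefficient of $Y$ to $\I[\Delta]\otimes\I[\Delta']$ is a vector of a finite-dimensional $\sltwo$-module $\Hom(\I[\Delta]\otimes\I[\Delta'],\I[\Delta''])$. This vector is killed by $\mathsf E$ and $\mathsf H$, since both are derivations. A highest weight vector of weight zero in a finite-dimensional module is invariant. So $\mathsf F$ is a derivation, and the integrated action of $SL(2,\C)$ preserves $Y$. It also preserves the parity of the charge, and it fixes $U_0$ pointwise, including the vacuum and the conformal vector. It is faithful because $\rho_1$ occurs.
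\end{proof}

\section{The $\V{p}$-algebra for $p\geq2$}\label{sec:ker}

\begin{proposition}\label{prop:ker}
For $p\geq2$ we have $\V{p}=\I$.
\end{proposition}

\begin{proof}
The kernel $\V{p}$ is a $\hg$-submodule of $W$, graded by charge, depth and weight. We have $\langle\gamma,-\gamma/p\rangle=-2$ and $\langle-\gamma/p,\,p\delta/2\rangle=1$, so \eqref{eq:XX} gives
\[
[Q,X_{-\gamma/p}(z)]=\tfrac p{p-1}\,\partial_zX_{(1-1/p)\gamma}(z),\qquad
\widetilde Q\,X_{p\delta/2}(z)=-X_{p\delta/2}(z)\,\widetilde Q .
\]
Hence $\V{p}$ is stable under $Q$ and under $v\mapsto v^\sharp$. For $N\geq0$ the series $X_{-\gamma/p}(z)\ket N$ starts at $z^N$, so $\ket N\in\V{p}$. Theorem \ref{thm:dec} now gives $\I\subset\V{p}$.

Suppose that a homogeneous vector $v\in\V{p}$, of charge $n$ and depth $d$, is not integrable. Then $f(0)^lv\neq0$ for all $l$. Fix $N\geq\max(n,d)$. Starting from $f(0)^lv$, apply the operation $\sharp$ exactly $N-n$ times. Then, as long as the vector is not primary, apply a positive mode of $e$, $h$ or $f$ that does not kill it. This second stage takes at most $d$ steps, each raising the weight by at most $2$. For large $l$ we obtain a nonzero homogeneous primary vector
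\[
w\in\V{p}\cap W_N\quad\text{of depth at most $N$ and weight less than $-N$.}
\]

The last nonzero vector of the form $e(0)^jw$ is singular and has the same depth as $w$. By Lemma \ref{lem:sing} this depth is $p\,i(N+i+1)$ with $i\geq0$. As it is at most $N$, it is zero. So $w$ is a multiple of $a^*(0)^j\ket N$ with $j>N$. Applying a power of $e(0)$ gives $a^*(0)^{N+1}\ket N\in\V{p}$.

On the other hand, \eqref{eq:esc} and the commutator formula give
\[
[X_{sc+\delta}(z),a^*(0)]=s\,z^{-1}X_{(s-1)c+\delta}(z),
\]
and $X_{sc+\delta}(z)\ket N$ starts at $z^N$. Since $-\gamma/p=-c/p+\delta$, only the term with $N+1$ commutators contributes to the residue, and
\[
\widetilde Q\,a^*(0)^{N+1}\ket N=\prod_{i=0}^N\Big(-\frac1p-i\Big)\;e^{-\gamma/p-(N+1)c+Np\delta/2}\neq0 .
\]
This is a contradiction.
\end{proof}

\section{The case $p=1$}\label{sec:p1}

Now $k=-1$ and $\gamma=c-\delta$. In \cite[Section 5]{ACGY} the algebra $\V{1}$ is defined as the integrable part of $\widehat W=\A{1}\otimes\Pi(0)^{\frac12}$. Here $\A{1}$ is the lattice algebra of $\Z\frac\gamma2$, and $\Pi(0)^{\frac12}$ is the extension of the Heisenberg algebra of $\gamma^\perp$ along $\Z\frac c2$. In our notation
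\[
\widehat W=\bigoplus_{n\in\Z}\widehat W_n,\qquad
\widehat W_n=\bigoplus_{s\in\frac12\Z}\pi_{sc+n\delta/2}\supset W_n,
\]
and $\hg$ acts by \eqref{eq:wak}.

\begin{proposition}\label{prop:p1}
Every integrable vector of $\widehat W$ lies in $W$. Thus $\V{1}=\I$.
\end{proposition}

\begin{proof}
Put $\ket{s,n}=e^{sc+n\delta/2}$. We claim that $\widehat W_n$ has the basis $A\ket{s,n}$, where $s\in\frac12\Z$ and $A$ is a monomial in $a(-m-1)$, $a^*(1-m)$, $\delta(-m)$ with $m\geq1$. These vectors are independent because the conjugate modes kill every $\ket{s,n}$, by \eqref{eq:esc}. Each of the three listed modes raises the degree in the Fock modules by $m$, and for each $A$ exactly one $s$ puts $A\ket{s,n}$ in a given Fock module. So they span, by a dimension count. The submodule $W_n$ is spanned by the basis vectors with $s\in\Z_{\geq0}$.

The vector $\ket{s,n}$ has weight $n+2s$, and we assign it depth $s$. Then $x(m)$ still lowers the depth by $m$, and every basis vector has weight at most $n+2\cdot\text{depth}$. Suppose that the integrable part of $\widehat W_n/W_n$ is not zero. Each of its nonzero depth components contains a vector of nonnegative weight, so its depths are at least $-n/2$. It therefore contains a nonzero singular vector $v$ of some weight $\mu\in\Z_{\geq0}$.

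Write $v$ in the basis vectors with $s\notin\Z_{\geq0}$. As in Lemma \ref{lem:sing}, it does not involve $a^*$. On such vectors, by \eqref{eq:esc} and \eqref{eq:wak}, the part of $f(1)$ that lowers $s$ is
\[
\Big(-a(-1)a^*(1)-2\sum_{m\geq2}a(-m)a^*(m)+\delta(0)-k\Big)a^*(1).
\]
If $A\ket{s,n}$ occurs in $v$ and $A$ has $r$ factors $a$, then $\mu=n+2s+2r$, and this operator sends $A\ket{s,n}$ to
\[
-s(s-1+2r+n+1)\,A\ket{s-1,n}=s(s-\mu)\,A\ket{s-1,n}.
\]
This is nonzero modulo $W_n$, because $s\notin\Z_{\geq0}$. The terms of $v$ with the smallest $s$ thus show that $f(1)v\neq0$, a contradiction.
\end{proof}

Hence $\V{p}=\I$ for all $p\geq1$, and Theorem \ref{thm:main} follows from Theorem \ref{thm:dec} and Corollary \ref{cor:der}.

\end{document}
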